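\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\arc}{\overrightarrow}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{Optimal Hamilton Coverings of Random Digraphs: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of Hamilton cycles needed to cover the edges of a digraph is at
least its largest in- or out-degree. Ferber, Sales and Shurman showed that the
random digraph $D_{n,p}$ typically attains this bound when
$\log^{20}n/n\le p\le 1/2$. We give a short proof of their theorem, valid for
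$\log^{10}n/n\le p\le 1/2$. It uses only Chernoff's bound, K\H{o}nig's edge
coloring theorem, and the Hamiltonicity of the random digraph.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hamilton covering} of a graph or digraph is a family of Hamilton
cycles, possibly overlapping, whose union contains every edge. A Hamilton
cycle uses two edges at each vertex, so a covering of a graph $G$ has at least
$\lceil\Delta(G)/2\rceil$ members. One would like to know when this many are
enough.

For the random graph $G_{n,p}$, Glebov, Krivelevich and Szab\'o \cite{GKS}
showed that if $p\ge n^{-1+\varepsilon}$, then the bound is asymptotically
correct \emph{with high probability} (whp), that is, with probability $1-o(1)$.
Hefetz, K\"uhn, Lapinskas and Osthus \cite{HKLO} obtained the exact result for
$\log^{117}n/n\le p\le 1-n^{-1/8}$. Dragani\'c, Glock, Munh\'a Correia and
Sudakov \cite{DGMS} extended it down to $C\log n/n$, and Dragani\'c and
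Krivelevich \cite{DK} recently reached the Hamiltonicity threshold.

This paper is about the directed problem, where all paths and cycles are
consistently oriented. We write $\Delta(D)$ for the largest of all in- and
out-degrees of a digraph $D$. Every Hamilton covering of $D$ has at least
$\Delta(D)$ members. The random digraph $D_{n,p}$ has vertex set $[n]$ and
contains each edge $\arc{uv}$, $u\ne v$, independently with probability $p$.
Ferber, Kronenberg and Long \cite{FKL} covered it whp with $(1+o(1))np$
Hamilton cycles for $p=\omega(\log^2n/n)$. Ferber, Sales and Shurman
\cite{FSS} then proved that $\Delta(D_{n,p})$ cycles suffice whp for
$\log^{20}n/n\le p\le1/2$. The exact result for the companion packing problem
is due to Ferber and Mond \cite{FM}, for $p\ge\log^{15}n/n$.

Our purpose is to give a simpler proof of the theorem of Ferber, Sales and
Shurman. It also lowers the exponent of the logarithm.

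\begin{theorem}\label{thm:main}
If $\frac{\log^{10}n}{n}\le p\le \frac12$, then whp $D:=D_{n,p}$ has a
Hamilton covering of size $\Delta(D)$.
\end{theorem}

Section~\ref{sec:prelim} outlines the argument, compares it with earlier work,
and collects the tools. In Section~\ref{sec:color} we color the edges of a
random digraph so that each vertex lies on few short monochromatic cycles.
Section~\ref{sec:forests} turns such a coloring into linear forests, and
Section~\ref{sec:extend} closes a linear forest into a Hamilton cycle.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

\section{Overview and preliminaries}\label{sec:prelim}

\subsection{Proof overview}

By symmetry, suppose that $\Delta(D)$ is the out-degree of a vertex $x$. Then
we need exactly one Hamilton cycle through each edge leaving $x$. Typically
all other degrees are smaller by almost $\sqrt{np/\log n}$. We color the edges
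not leaving $x$ so that each color class consists of disjoint paths and
cycles. We break each class into paths by deleting a few edges, and give it
one edge leaving $x$. The deleted edges form a digraph of small maximum
degree, and the gap in the degrees leaves enough edges at $x$ to pay for
covering it separately. Finally, we join each system of paths into a Hamilton
cycle.

This plan is that of \cite{FSS}, and the gap in the degrees was used earlier
in \cite{HKLO}. Three changes make it shorter to carry out.

First, we do not ask the color classes to be $1$-factors. The coloring then
comes directly from K\H{o}nig's theorem, and no regular subgraphs or
$f$-factors have to be found.

Second, we control short cycles by a brief counting argument. As in
\cite{FM,FSS}, we permute the heads of the edges at random, a device going
back to Frieze \cite{Frieze}, and we bound the sum of the reciprocal lengths
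of the monochromatic cycles through a vertex. Those papers use a third moment
calculation, which occupies the appendix of \cite{FSS} and gives the bound
$O((np\log^4n)^{1/3})$. We count only those sequences of cycles in which each
cycle visits a new vertex. This avoids any analysis of how cycles overlap, and
gives $O(\log^2n)$.

Third, we need no Hamiltonicity theorem for pseudorandom digraphs, such as the
one from \cite{FNNPS} used in \cite{FSS}. We split the edges at random into a
dense and a sparse layer, and use each layer to join the paths found in the
other. The sparse layer is so thin that the split costs only part of the gap
in the degrees. After contracting the paths, as in \cite{FKL}, we are left
with an ordinary binomial random digraph. Exposure in layers is itself
standard in this area; see for instance \cite{FKL,FM,HKLO}.

Throughout, $n$ is sufficiently large and logarithms are natural. Digraphs
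have no repeated edges, and no loops unless we say so. A \emph{linear forest}
is a digraph on $[n]$ whose components are paths, where an isolated vertex
counts as a path. A \emph{matching} is a set of vertex-disjoint edges. We
write $D^x$ for the digraph obtained from $D$ by deleting the edges leaving
$x$, and $D^x_{n,p}$ for $(D_{n,p})^x$.

\subsection{Tail bounds}

We use Chernoff's bound in the following form.

\begin{theorem}[\cite{JLR}, Corollary 2.3]\label{thm:chernoff}
If $X$ is binomial with mean $\mu$ and $0<a\le\mu$, then
$\PP(|X-\mu|\ge a)\le 2e^{-a^2/(3\mu)}$.
\end{theorem}

Also, if the probabilities of some independent events sum to at most $\mu$,
then a union bound over sets of $a$ events gives
\begin{equation}\label{eq:tail}
\PP(\text{at least $a$ of the events occur})\le \mu^a/a!\le (e\mu/a)^a .
\end{equation}

\subsection{Edge colorings}

An edge coloring of a digraph, possibly with loops, is \emph{proper} if edges
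with the same tail or the same head have different colors. Each color class is
then a union of vertex-disjoint paths and cycles. Here a loop is a cycle of
length one, and adds one to both degrees of its vertex. K\H{o}nig's theorem
says that a bipartite graph of maximum degree $\Delta$ is a union of $\Delta$
matchings (see \cite{West}). Applied to the bipartite graph with tails on one
side and heads on the other, it reads as follows.

\begin{theorem}[K\H{o}nig]\label{thm:konig}
Every digraph $H$, possibly with loops, has a proper coloring with $\Delta(H)$
colors.
\end{theorem}

\subsection{Properties of random digraphs}

All our Hamilton cycles come from this classical result.

\begin{theorem}[McDiarmid \cite{McD}; see also \cite{Frieze}]\label{thm:ham}
If $p\ge 2\log n/n$, then whp $D_{n,p}$ is Hamiltonian.
\end{theorem}

The gap in the degrees is a directed analogue of a theorem of Bollob\'as
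\cite[Theorem 3.15]{Bol}. We give a direct proof.

\begin{lemma}\label{lem:gap}
Let $D:=D_{n,p}$ with $\frac{\log^{10}n}{n}\le p\le\frac12$, and let
$1\le g=o(\sqrt{np/\log n})$. Then whp every vertex $x$ with
$\deg^+_D(x)=\Delta(D)$ satisfies $\deg^+_D(x)\ge\Delta(D^x)+g$.
\end{lemma}

\begin{proof}
Put $d=np$, $T=d+3\sqrt{d\log n}$ and
$h=\lfloor\frac1{16}\sqrt{d/\log n}\rfloor$. By Theorem~\ref{thm:chernoff},
whp $\Delta(D)\le T$. If $Z\sim\Bin(n-1,p)$ and $1\le i\le T+h$, then
\[
\frac{\PP(Z=i)}{\PP(Z=i-1)}=1-\frac{i-d}{i(1-p)}
\ge 1-8\sqrt{\frac{\log n}{d}}\ge 1-\frac1{2h}.
\]
So for $0\le j\le T$, each of the values $j+1,\dots,j+h$ is at least half as
likely as $j$, and hence $\PP(Z=j)\le\frac2h\PP(Z>j)$.

The variable $Z_x=\deg^+_D(x)$ is distributed as $Z$ and is independent of
$M_x=\Delta(D^x)$. Conditioning on $M_x$ in each term, we obtain
\[
\sum_{x}\PP\big(M_x\le Z_x\le\min\{M_x+g,T\}\big)
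\le\frac{2(g+1)}{h}\sum_x\PP(Z_x>M_x).
\]
If $Z_x>M_x$, then $x$ is the unique vertex of largest out-degree. The events
on the right are therefore disjoint, and the right side is at most
$2(g+1)/h=o(1)$. This proves the lemma, since $Z_x=\Delta(D)\le T$ implies
$M_x\le Z_x\le T$.
\end{proof}

\section{Coloring a random digraph with few short cycles}\label{sec:color}

Call a proper coloring of a digraph on $[n]$ \emph{light} if every vertex $v$
satisfies
\[
\sum_{C\ni v}\frac1{|C|}\le 3\log^2n,
\]
where the sum is over the monochromatic cycles through $v$. The goal of this
section is the following lemma.

\begin{lemma}\label{lem:light}
Let $x\in[n]$, $q\in[0,1]$ and $G:=D^x_{n,q}$. With probability at least
$1-n^{-2}$, the digraph $G$ has a light coloring with at most $\Delta(G)+1$
colors.
\end{lemma}

Given a digraph $H$ on $[n]$, possibly with loops, and a permutation $\pi$ of
$[n]$, let $H_\pi$ be obtained by replacing each edge $\arc{uv}$ with
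$\arc{u\pi(v)}$. Then $\Delta(H_\pi)=\Delta(H)$, and $H_\pi$ inherits a proper
coloring from any proper coloring of $H$.

\begin{proposition}\label{prop:perm}
Fix such a digraph $H$ and a proper coloring of it with at most $n$ colors.
If $\pi$ is uniformly random, then the inherited coloring of $H_\pi$ is light
with probability at least $1-n^{-2}$.
\end{proposition}

\begin{proof}
Let $k=\lceil\log n\rceil$. For $v,L\in[n]$, let $X_{v,L}$ be the number of
monochromatic cycles of $H_\pi$ through $v$ of length at most $L$. It is
enough to show that
\begin{equation}\label{eq:short}
\PP(X_{v,L}>2kL)\le n^{-4}.
\end{equation}
Indeed, if $X_{v,L}\le2kL$ for all $v$ and $L$, then the $j$th shortest
monochromatic cycle through any vertex has length at least $j/(2k)$. The
reciprocal lengths then sum to at most $2k\sum_{j\le n}1/j\le3\log^2n$.

Fix $v$ and $L$. Since $X_{v,L}\le n$, we may assume that $kL\le n/2$. Call a
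sequence of colors $(i_1,\dots,i_k)$ \emph{fresh} if, for each $j$, the vertex
$v$ lies on a cycle $C_j$ of color $i_j$ in $H_\pi$ with
\begin{equation}\label{eq:fresh}
|C_j|\le L\qquad\text{and}\qquad
V(C_j)\not\subseteq W_j:=V(C_1)\cup\dots\cup V(C_{j-1}).
\end{equation}

\begin{claim}\label{clm:fresh}
Each fixed sequence is fresh with probability at most $(2L/n)^k$.
\end{claim}

\begin{proof}
Condition on any outcome of $C_1,\dots,C_{j-1}$ that satisfies
\eqref{eq:fresh}. This fixes $\pi^{-1}$ on $W_j$ and leaves $\pi$ otherwise
uniform. We show that $C_j$ exists and satisfies \eqref{eq:fresh} with
conditional probability at most $2L/n$.

All edges of $H_\pi$ with head in $W_j$ are now known, along with their
colors. So, without exposing anything more, we can follow color $i_j$
backwards from $v$ up to the first vertex $z\notin W_j$. (For $j=1$ we have
$z=v$.) If no such vertex is reached, then the sequence is not fresh.
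Otherwise $C_j$, if it exists, contains $z$.

Now follow color $i_j$ forwards from $z$ for at most $L$ steps, exposing
values of $\pi$ when they are needed. If $|C_j|\le L$, then this walk returns
to $z$. As $z\notin W_j$, one of the at most $L$ newly exposed values must
then equal $z$. Fewer than $kL\le n/2$ values are known before each exposure,
so each new value equals $z$ with probability at most $2/n$.
\end{proof}

By the claim, the expected number of fresh sequences is at most $(2L)^k$. On
the other hand, suppose that $X_{v,L}>2kL$, and build a fresh sequence term by
term. Different monochromatic cycles through $v$ give $v$ different
successors, so at most $|W_j|\le kL$ of them lie inside $W_j$. Thus there are
at least $kL$ choices at every step, and at least $(kL)^k$ fresh sequences.
Markov's inequality gives $\PP(X_{v,L}>2kL)\le(2/k)^k\le n^{-4}$, which is
\eqref{eq:short}.
\end{proof}

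\begin{proof}[Proof of Lemma~\ref{lem:light}]
Form $H$ from $G$ by adding a loop at each vertex other than $x$,
independently with probability $q$. Then $H$ contains each pair in
$([n]\setminus\{x\})\times[n]$ independently with probability $q$. Hence, for
an independent uniform permutation $\pi$, the digraphs $H_\pi$ and $H$ have
the same distribution. Color $H$ by Theorem~\ref{thm:konig} before exposing
$\pi$. By Proposition~\ref{prop:perm}, with probability at least $1-n^{-2}$
the digraph $H_\pi$ has a light coloring with $\Delta(H_\pi)$ colors. So, with
the same probability, $H$ has a light coloring with
$\Delta(H)\le\Delta(G)+1$ colors. Its restriction to $G$ is light.
\end{proof}

\section{Covering a colored digraph by linear forests}\label{sec:forests}

In this section $G$ is a fixed digraph on $[n]$, the vertex $x$ has out-degree
zero in $G$, and $Y\subseteq[n]\setminus\{x\}$. We look for one linear forest
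for each vertex of $Y$.

\begin{definition}
A \emph{$(Y,m)$-cover} of $G$ is a family of linear forests $(F_y)_{y\in Y}$
whose union contains $G$, such that each $F_y$ has at least $m$ components and
satisfies $\arc{xy}\in F_y\subseteq G\cup\{\arc{xy}\}$.
\end{definition}

\begin{lemma}\label{lem:forests}
Suppose that $G$ has a light coloring with $t$ colors. Let $1\le m\le n/3$ and
$r\ge tm/n+\log^2n$ be integers. If $|Y|\ge t+500r$, then $G$ has a
$(Y,m)$-cover.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_t$ be the color classes. Choose a uniformly random sequence
$y_1,\dots,y_t$ of distinct vertices of $Y$. For each $i$, let $S_i$ consist
of a uniformly random $m$-subset of $[n]$ and one uniformly random vertex from
each cycle of $E_i$. Make all these choices independently.

Delete from $E_i$ every edge that meets $S_i\cup\{y_i\}$. What remains is a
linear forest with at least $m+1$ components, in which $y_i$ is isolated and
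$x$ is the last vertex of a path. Adding $\arc{xy_i}$ gives a linear forest
$F_{y_i}$ with at least $m$ components. Let $R$ be the set of all deleted
edges.

\begin{claim}\label{clm:leftover}
Whp every vertex lies in at most $120r$ edges of $R$.
\end{claim}

\begin{proof}
Fix a vertex $v$ and put $a=30r$. Let $N_i$ consist of $v$ and its at most two
neighbors in $E_i$. At most two edges at $v$ are deleted from $E_i$, and none
is deleted unless $S_i\cap N_i\ne\emptyset$ or $y_i\in N_i$.

The events $S_i\cap N_i\ne\emptyset$ are independent, and their probabilities
sum to at most
\[
\frac{3tm}{n}+\sum_{C\ni v}\frac3{|C|}\le 9r.
\]
By \eqref{eq:tail}, at least $a$ of them occur with probability at most
$(9e/30)^a$. By a union bound, at least $a$ of the events $y_i\in N_i$ occur
with probability at most
\[
\binom ta\frac{3^a}{|Y|(|Y|-1)\cdots(|Y|-a+1)}\le\frac{3^a}{a!}.
\]
Both bounds are $o(1/n)$, because $a\ge\log^2n$. So whp every vertex lies in
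at most $2(a+a)=120r$ edges of $R$.
\end{proof}

Fix an outcome as in the claim. Each edge of $R$ meets fewer than $240r$
others, so we can greedily split $R$ into at most $240r$ matchings. At least
$500r$ vertices of $Y$ are still unused, and we assign two of them to each
matching, using no vertex twice.

If $y$ is assigned to the matching $M$, form $F_y$ from $M$ by deleting the
edge entering $y$ and the edge $\arc{yx}$, when present, and adding
$\arc{xy}$. This is a linear forest with at most $n/2+1$ edges, and hence with
at least $m$ components. An edge $\arc{uv}\in M$ is deleted for at most one
value of $y$, namely $y=v$ if $v\ne x$, and $y=u$ if $v=x$. Thus the two
forests made from $M$ cover $M$. For each remaining $y\in Y$, let $F_y$ have
the single edge $\arc{xy}$.
\end{proof}

\section{Extending linear forests to Hamilton cycles}\label{sec:extend}

The next lemma explains why we asked for many components.

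\begin{lemma}\label{lem:extend}
Let $0<\rho\le1$, and let $F$ be a fixed linear forest with
$\ell\ge10\log^2n/\rho$ components. Suppose that the edges from the last
vertex of one path of $F$ to the first vertex of another appear in a random
digraph $H$ independently, each with probability at least $\rho$. Then, with
probability at least $1-n^{-4}$, some Hamilton cycle of $F\cup H$ contains
$F$.
\end{lemma}

\begin{proof}
Define a digraph whose vertices are the paths of $F$, with an edge from $P$ to
$Q\ne P$ when $H$ has the edge from the last vertex of $P$ to the first vertex
of $Q$. A Hamilton cycle in this digraph gives the cycle we want. With
$k=\lceil4\log n\rceil$, this digraph can be coupled to contain the union of
$k$ independent copies of $D_{\ell,\rho/k}$. We have $\ell\to\infty$ and
$\rho/k\ge2\log n/\ell\ge 2\log\ell/\ell$. By Theorem~\ref{thm:ham}, each copy
fails to be Hamiltonian with probability at most $1/e$. So all of them fail
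with probability at most $e^{-k}\le n^{-4}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to split $D$ into two layers and apply the lemmas to each of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
g=\frac{\sqrt{np}}{\log^{0.6}n},\qquad
\rho=\frac{p}{\log^{2.3}n},\qquad
m=\left\lceil\frac{10\log^2n}{\rho}\right\rceil,\qquad
r=\lceil 2mp+\log^2n\rceil .
\]
Then $g\ge\log^{4.4}n$ and $r=O(\log^{4.3}n)$, and we have
\begin{equation}\label{eq:param}
\frac{g^2}{n\rho}=\log^{1.1}n,\qquad g=o(n\rho),\qquad r=o(g),\qquad m=o(n).
\end{equation}
Call a vertex $x$ \emph{bad} if
\begin{equation}\label{eq:gap}
\deg_D^+(x)\ge\Delta(D^x)+g
\end{equation}
and $D$ cannot be covered by $\deg^+_D(x)$ Hamilton cycles. We will show that
each fixed $x$ is bad with probability $o(1/n)$. Then whp no vertex is bad. By
Lemma~\ref{lem:gap}, the probability that $\Delta(D)$ is an out-degree and $D$
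has no covering of size $\Delta(D)$ is therefore $o(1)$. Reversing all edges
gives the same conclusion for in-degrees, and the theorem follows.

Fix $x$ and condition on its out-neighborhood $Y$, which is independent of
$D^x$. By Theorem~\ref{thm:chernoff}, at a cost of $o(1/n)$ in probability we
may assume that $np/2\le|Y|\le2np$. Fix a partition $Y=Y_1\cup Y_2$ with
$|Y_2|=\lceil n\rho+g/2\rceil$. Place each edge of $D^x$ independently in
$G_2$ with probability $\rho/p$, and in $G_1$ otherwise. Then $G_j$ is
distributed as $D^x_{n,p_j}$, where $p_1=p-\rho$ and $p_2=\rho$. Whenever
$G_j$ has a $(Y_j,m)$-cover, select one by a rule that depends only on $G_j$
and the fixed data $x,Y_j,m$.

\begin{claim}\label{clm:layers}
With probability $1-o(1/n)$, the following hold.
\begin{enumerate}
\item[(i)] All in- and out-degrees of $G_2$, except the out-degree of $x$, are
within $g/5$ of $n\rho$.
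\item[(ii)] Each $G_j$ has a light coloring with at most $\Delta(G_j)+1$
colors.
\item[(iii)] Every forest in a selected cover is contained in a Hamilton cycle
of $D$.
\end{enumerate}
\end{claim}

\begin{proof}
The degrees in (i) are binomial with mean $(n-1)\rho$ or $(n-2)\rho$. By
Theorem~\ref{thm:chernoff} and \eqref{eq:param}, property (i) fails with
probability at most $4n\exp(-\Omega(\log^{1.1}n))$. Property (ii) follows from
Lemma~\ref{lem:light}.

For (iii), fix $j$ and condition on $G_j$, but not on the other layer. This
determines the selected cover of $G_j$, if there is one. The possible edges
not leaving $x$ still appear in $D$ independently. Those in $G_j$ appear with
probability $1$, and the others with probability $(p-p_j)/(1-p_j)\ge\rho$.
Each forest $F_y$ of the cover lies in $D$, and none of its paths ends at $x$,
since $\arc{xy}\in F_y$. So Lemma~\ref{lem:extend} applies to $F_y$ with
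$H=D$. A union bound over $y\in Y_j$ and $j\in\{1,2\}$ shows that (iii) fails
with probability at most $n^{-3}$.
\end{proof}

Suppose that (i)--(iii) and \eqref{eq:gap} hold. By (i),
\begin{align*}
\Delta(G_2)&\le n\rho+g/5\le|Y_2|-g/4,\\
\Delta(G_1)&\le\Delta(D^x)-n\rho+g/5\le|Y|-n\rho-4g/5\le|Y_1|-g/4.
\end{align*}
By (ii) and \eqref{eq:param}, each $G_j$ therefore has a light coloring with
$t_j\le|Y_j|-500r$ colors. Since $t_j\le2np$, we also have
$r\ge t_jm/n+\log^2n$. Lemma~\ref{lem:forests} now shows that $G_j$ has a
$(Y_j,m)$-cover, for $j=1,2$. The two selected covers consist of $|Y|$ forests
in total, and together they contain $G_1$, $G_2$ and all edges leaving $x$. By
(iii), they extend to $|Y|=\deg_D^+(x)$ Hamilton cycles covering $D$. Hence
$x$ is not bad, and the proof is complete.
\end{proof}

\end{document}
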